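\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HFK}{{\rm HFK}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\gr}{{\rm gr}}

\begin{document}

\title{The geography of the two knot Floer torsion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minus and the unoriented versions of knot Floer homology each assign a torsion order to a knot. Zhu studied which pairs of integers arise in this way. In this paper, we determine all such pairs. In particular, the unoriented torsion order is unbounded on knots whose ordinary torsion order is two. The proof rests on a tangle that behaves like one rational tangle in the minus theory and like a different one in the unoriented theory.
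\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $K\subset S^3$ be a knot and let $\F=\mathbb{Z}/2\mathbb{Z}$. The knot Floer complex of $K$ is defined over $\F[U,V]$. Setting $V=0$ gives the $\F[U]$--module $\HFK^-(K)$, and setting $V=U$ gives the {\it unoriented knot Floer homology\/} $\HFK'(K)$ of \cite{OSS17}. The {\it torsion orders\/} $\Ord(K)$ and $\Ord'(K)$ are the least $k\ge0$ such that $U^k$ kills the torsion submodule of $\HFK^-(K)$ and of $\HFK'(K)$, respectively. The first bounds the unknotting number and the bridge number from below \cite{AE20,JMZ20}. The second bounds the number of band surgeries needed to unknot $K$ \cite{GM23}.

Zhu \cite[Appendix A]{Zhu26} took up the problem of which pairs $(\Ord(K),\Ord'(K))$ occur. He proved that $\Ord(K)=1$ forces $\Ord'(K)=1$, and he realized $(m,1)$ for every $m\ge1$. The torus knot $T_{2n,2n+1}$ realizes $(2n-1,n)$ by Eftekhary \cite{Eft22}; for every torus knot, the two orders are computed in \cite{JMZ20} and \cite{Him25}. Connected sums of these examples cover the pairs with $m\ge 2n-1\ge1$. To our knowledge, no knot with $\Ord'(K)>\Ord(K)$ was known.

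In this paper, we solve the problem. There is no relation between the two orders beyond Zhu's and the detection of the unknot.

\begin{theorem}\label{thm_main}
There is a knot $K\subset S^3$ with $(\Ord(K),\Ord'(K))=(m,n)$ if and only if
\begin{itemize}
\item $(m,n)=(0,0)$, or
\item $(m,n)=(1,1)$, or
\item $m\ge2$ and $n\ge1$.
\end{itemize}
\end{theorem}

The new pairs come from the following realization theorem.

\begin{theorem}\label{thm_real}
For every knot $J$, there is a knot $K$ such that $\Ord(K)\le2$ and
\[
\HFK'(K)\cong \HFK'(J)\oplus Z,\qquad U^2Z=0,
\]
as ungraded $\F[U]$--modules.
\end{theorem}

To prove it, we construct a two-string tangle with two properties. Up to summands killed by $U^2$, the unoriented theory cannot tell it from a single crossing, while the minus theory cannot tell it from the rational tangle of slope $-5/3$. We substitute this tangle for some of the crossings in a diagram of $J$. The resulting knot looks like $J$ to $\HFK'$ and like an alternating knot to $\HFK^-$.

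\begin{remark}
The use of Zemke's cobordism maps to control torsion orders goes back to Juh\'asz, Miller and Zemke \cite{JMZ20}. The idea that a rational tangle can stand in for an arbitrary two-string tangle appears for the Rasmussen invariant in \cite{KWZ19}. Our basic piece is a form of the $(2,-3)$--pretzel tangle, whose hat Floer invariant was computed by Zibrowius \cite{Zib20}. We do not use the immersed curve theories of the last two papers.
\end{remark}

\section{The two torsion orders}
In this section, we fix notation and list the standard facts that we need. General references are \cite{OS08,OSS17,Zem19a}.

Let $L\subset S^3$ be an oriented link with basepoints of types $w$ and $z$ alternating along each component. Let $C(L)$ be its link Floer complex over $\F[U,V]$, where every $w$ is counted by $U$ and every $z$ by $V$. It has a bigrading $(\gr_w,\gr_z)$, in which $U$, $V$ and $\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. Put
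\[
H^-(L)=H_*\bigl(C(L)/(V)\bigr),\qquad H'(L)=H_*\bigl(C(L)/(U-V)\bigr).
\]
The symbol $\circ$ stands for either $-$ or $\prime$. The $\F[U]$--module $H^\circ(L)$ is graded by $\delta=(\gr_w+\gr_z)/2$, which we call the {\it degree\/}, and by the parity of $\gr_w$. Multiplication by $U$ has degree $-1$ and preserves the parity. We write $\Ord^\circ(L)$ for the torsion order of $H^\circ(L)$, so that $\Ord^-=\Ord$. We write $d^\circ(L)$ for the largest degree of an even, homogeneous, non-torsion class.

\begin{enumerate}
\item[(F1)] For a knot $K$ with two basepoints, $H^\circ(K)=\HFK^\circ(K)$ has rank one, and its non-torsion part is even. We have $d^-(K)=-\tau(K)$ and $d'(K)=\upsilon(K)$. With four basepoints, the module is a sum of two copies of $\HFK^\circ(K)$.
\item[(F2)] For a two-component link with four basepoints, the even and odd parts of $H^\circ$ each have rank one. For the unlink, $H^\circ$ is free.
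\item[(F3)] For a knot $K$, we have $C(L\# K)\simeq C(L)\otimes C(K)$ (see \cite{Zem19c}). Since $\F[U]$ is a principal ideal domain, it follows that
\[
d^\circ(L\#K)=d^\circ(L)+d^\circ(K),\qquad
\Ord^\circ(L\#K)=\max\{\Ord^\circ(L),\Ord^\circ(K)\}.
\]
\item[(F4)] A quasi-alternating link has $\Ord^\circ\le1$. Indeed, its hat Floer homology lies in one degree \cite{MO08}, whereas a summand $\F[U]/(U^k)$ of $H^\circ$ contributes two generators to it whose degrees differ by $k-1$.
\end{enumerate}

We also use that a crossing change alters $\tau$ by at most one, and that $\tau$ is minus half the signature for an alternating knot \cite{OS03}. For a positive braid knot, $\tau$ equals the genus \cite{Liv04}.

\section{A product for tangles}
In this section, we give a criterion under which a tangle can be replaced by a rational tangle without affecting the long torsion.

\subsection{The product}
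Fix four points on $\partial B^3$, two labeled $z$ and two labeled $w$. In this section, a {\it tangle\/} is a pair of disjoint arcs in $B^3$ oriented from the $z$ points to the $w$ points. For tangles $X$ and $T$, glue $T$ to the mirror image of $X$ with reversed orientation. This gives a link $L(X,T)\subset S^3$ with four basepoints. Every knot that meets a ball in $T$ is of this form. Put
\[
H^\circ(X,T)=H^\circ(L(X,T)),\qquad d^\circ(X,T)=d^\circ(L(X,T)).
\]
We say that $X$ and $T$ {\it match\/} if they join the same pairs of points. In this case $L(X,T)$ has two components.

Zemke \cite{Zem19a} assigns an $\F[U,V]$--linear chain map to a link cobordism $(W,\Sigma)$ with a ${\rm Spin}^c$ structure $\mathfrak{s}$ and a decomposition $\Sigma=\Sigma_w\cup\Sigma_z$ along dividing arcs. Up to homotopy, these maps are invariant under diffeomorphisms and compatible with composition. They are homogeneous \cite{Zem19b}, and the shifts of $\gr_w$ and $\gr_z$ are
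\begin{equation}\label{eq_gr}
\begin{split}
&\tfrac14\bigl(c_1(\mathfrak{s})^2-2\chi(W)-3\,{\rm sign}(W)\bigr)+\widetilde\chi(\Sigma_w),\\
&\tfrac14\bigl(c_1(\mathfrak{s}-{\rm PD}[\Sigma])^2-2\chi(W)-3\,{\rm sign}(W)\bigr)+\widetilde\chi(\Sigma_z).
\end{split}
\end{equation}
Here $\widetilde\chi$ is the Euler characteristic minus half the number of basepoints of the relevant type on the boundary.

Given tangles $T_0,\ldots,T_k$, let $P$ be a disk with disjoint arcs $I_0,\ldots,I_k$ in cyclic order on its boundary. Form
\[
(W,\Sigma)=\bigl((\partial B^3,\text{four points})\times P\bigr)\cup\bigcup_{i=0}^k\bigl((B^3,T_i)\times I_i\bigr).
\]
Divide $\Sigma$ along the arcs $\{\text{midpoint of a string of }T_i\}\times I_i$. Then each of $\Sigma_w$ and $\Sigma_z$ consists of two disks. The manifold $W$ is $S^4$ with $k+1$ balls removed. We regard $(W,\Sigma)$ as a cobordism from the links $L(T_{i-1},T_i)$, $1\le i\le k$, to $L(T_0,T_k)$.

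For $k=1$, this is the identity cobordism. For $k=0$, it gives a class $1_T\in H^\circ(T,T)$. For $k=2$, it gives an $\F[U]$--bilinear product
\[
H^\circ(T_0,T_1)\times H^\circ(T_1,T_2)\to H^\circ(T_0,T_2),\qquad (a,b)\mapsto a\cdot b.
\]
Gluing two such cobordisms along a boundary component yields another one of the same kind. Hence the product is associative, and the classes $1_T$ are units.

By \eqref{eq_gr}, the grading shifts of these maps depend only on $k$. We shift the bigradings of all links with four basepoints by one constant so that $1_T$ has bidegree $(0,0)$. Since $1_T\cdot1_T=1_T$, the degree and the parity are then additive under the product.

\subsection{Full twists}
The next lemma restates the usual twisting inequalities in terms of the product.

\begin{lemma}\label{lem_twist}
Suppose that $T_1$ is obtained from $T_0$ by a right-handed full twist along an unknotted circle in $B^3$ having linking number $\pm\lambda$ with $T_0$, where $\lambda\ge0$. Then there is an even homogeneous class $t\in H^\circ(T_0,T_1)$ such that, for every $X$, the map
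\[
H^\circ(X,T_0)\to H^\circ(X,T_1),\qquad a\mapsto a\cdot t
\]
becomes an isomorphism after inverting $U$. The degree of $t$ is $-\lambda(\lambda-1)/2$ in the minus theory and $-\lfloor\lambda^2/4\rfloor$ in the unoriented theory.
\end{lemma}
\begin{proof}
Attach a $(-1)$--framed $2$--handle along the circle. With the product decoration, this gives a concordance from $L(X,T_0)$ to $L(X,T_1)$ in a blow-up of $S^3\times I$. Let $\mathfrak{s}$ evaluate to the odd integer $c$ on the exceptional class, which is oriented to meet the concordance $\lambda$ times. Let $F_X$ be the induced map. By \eqref{eq_gr}, its bidegree is
\[
\Bigl(\frac{1-c^2}{4},\ \frac{1-(c-2\lambda)^2}{4}\Bigr),
\]
so it preserves the parity.

Put $t=F_{T_0}(1_{T_0})$. The cobordism defining $a\mapsto a\cdot t$ is the one for $k=1$ above, with the handle inserted in the piece $(B^3,T_0)\times I_1$. This is the cobordism defining $F_X$. Hence $F_X(a)=a\cdot t$.

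Setting $V=1$ turns $F_X$ into the Heegaard Floer map of the blow-up for $\mathfrak{s}$, and setting $U=1$ turns it into the map for $\mathfrak{s}-{\rm PD}[\Sigma]$ \cite{Zem19b}. By the blow-up formula \cite{OS06}, $F_X$ is therefore an equivalence after inverting $U$ and $V$. If $c-2\lambda=\pm1$, it is already an equivalence after inverting $U$ alone.

In the minus theory, we take $c=2\lambda-1$ and then set $V=0$. In the unoriented theory, we take $c$ to be the odd one of $\lambda$ and $\lambda-1$, and then set $V=U$. These choices give the stated degrees.
\end{proof}

Changing a positive crossing to a negative one is a right-handed twist with $\lambda=0$. The reverse change is a right-handed twist with $\lambda=2$. In both theories, the corresponding classes have degrees $0$ and $-1$.

\begin{lemma}\label{lem_nontorsion}
Let $T_0$, $T_1$, $T_2$ and $R$ be matching tangles, with $R$ rational.
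\begin{enumerate}
\item The product of even non-torsion classes $a\in H^\circ(T_0,T_1)$ and $b\in H^\circ(T_1,T_2)$ is non-torsion.
\item The even part of $H^\circ(R,R)$ is the free module generated by $1_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The tangles $T_1$ and $T_2$ are related by crossing changes. Let $t\in H^\circ(T_1,T_2)$ be the product of the classes given by Lemma \ref{lem_twist}. Then $t=1_{T_1}\cdot t$ and $a\cdot t$ are non-torsion. By (F2), $b$ is a nonzero multiple of $t$ over $\F(U)$. Hence $a\cdot b$ is non-torsion.

(2) The link $L(R,R)$ is the unlink, so the even part is free of rank one. The class $1_R$ is homogeneous, and it is not divisible by $U$ because it acts as the identity. Hence it generates.
\end{proof}

For knots, the next inequality is due to Alishahi and Eftekhary \cite{AE20}.

\begin{lemma}\label{lem_crossing}
If two-component links $L_0$ and $L_1$ differ by a crossing change between the components, then $\Ord^\circ(L_0)\le\Ord^\circ(L_1)+1$.
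\end{lemma}
\begin{proof}
Write $L_i=L(X,R_i)$, where $R_0$ and $R_1$ are the two one-crossing tangles. The two crossing changes give classes $t\in H^\circ(R_0,R_1)$ and $t'\in H^\circ(R_1,R_0)$. Their product is even, non-torsion and of degree $-1$, so it equals $U1_{R_0}$ by Lemma \ref{lem_nontorsion}. If $a\in H^\circ(L_0)$ is torsion, then $Ua=(a\cdot t)\cdot t'$, and $a\cdot t$ is a torsion class of $H^\circ(L_1)$.
\end{proof}

\subsection{Replacing a tangle}
Let $T$ and $R$ be matching tangles. We say that $T$ {\it reduces to $R$ in the theory $\circ$\/} if, whenever a knot $K_R$ is obtained from a knot $K_T$ by replacing $T$ with $R$,
\[
\HFK^\circ(K_T)\cong\HFK^\circ(K_R)\oplus Z,\qquad U^2Z=0,
\]
as ungraded modules.

\begin{proposition}\label{prop_replace}
Let $T$ and $R$ be matching tangles, with $R$ rational. Suppose that
\[
d^\circ(R,T)+d^\circ(T,R)\ge0\qquad\text{and}\qquad\Ord^\circ(L(T,T))\le2.
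\]
Then $T$ reduces to $R$ in the theory $\circ$.
\end{proposition}
\begin{proof}
By the first assumption, there are even homogeneous non-torsion classes $x\in H^\circ(R,T)$ and $y\in H^\circ(T,R)$ whose degrees add up to zero. Lemma \ref{lem_nontorsion} gives $x\cdot y=1_R$. It also shows that $e=y\cdot x$ is an even non-torsion class of degree zero in $H^\circ(T,T)$. The same is true of $1_T$. The even part has rank one, so $1_T-e$ is torsion. By the second assumption, $U^2(1_T-e)=0$.

For any $X$, multiplication by $x$ maps $H^\circ(X,R)$ to $H^\circ(X,T)$, and multiplication by $y$ is a left inverse. Hence
\[
H^\circ(X,T)\cong H^\circ(X,R)\oplus\bigl(H^\circ(X,T)\cdot(1_T-e)\bigr),
\]
and $U^2$ kills the last summand. When $L(X,T)=K_T$ is a knot, the modules $H^\circ(X,T)$ and $H^\circ(X,R)$ are the doubles of $\HFK^\circ(K_T)$ and $\HFK^\circ(K_R)$ by (F1). Comparing cyclic summands, we have the conclusion.
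\end{proof}

\section{The hook}
In this section, we introduce tangles to which Proposition \ref{prop_replace} applies.

We now draw tangles with two ends at the top and two at the bottom, and we use Conway's notation \cite{Con70}. The sum $A+B$ places $B$ to the right of $A$, and the product $A*B$ places $B$ below $A$. Let $Q(r)$ be the rational tangle of slope $r$, normalized so that $\sigma=Q(1)$ is the positive generator of the two-strand braid group. Thus $\sigma^n=Q(1/n)$, and $O=\sigma^0=Q(\infty)$ is the trivial braid. Let $D(A)$ be the closure that joins each top end to the bottom end below it, so that $D(\sigma^n)=T_{2,n}$. We write $A\#K$ for $A$ with the knot $K$ tied in its left string.

Let $S$ be a tangle such that $D(S)$ is a knot. Place a vertical strand to the right of $S$, and attach the three-strand braid $\sigma_2\sigma_1^2\sigma_2$ below. Then join the leftmost top end to the leftmost bottom end. We call the resulting tangle the {\it hook\/} $h(S)$. Its left string is tied in $D(S)$, and its right string goes once around the two strands leaving the bottom of $S$. It joins the same pairs of ends as $O$. Sliding the clasp $\sigma_1^2$ along the closing arc shows that
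\begin{equation}\label{eq_hook}
h(S)=\sigma*\bigl(Q(-1/2)+S\bigr)*\sigma .
\end{equation}
For example, $h(Q(0))=O$ and $h(\sigma)=\sigma^4$.

Orient the two strings of $h(S)$ in any way, and give $O$ the same boundary orientation.

\begin{lemma}\label{lem_end}
For $T=h(S)$, we have $\Ord^\circ(L(T,T))\le1+\max\{1,\Ord^\circ(D(S))\}$.
\end{lemma}
\begin{proof}
Changing one of the two crossings $\sigma_1$ turns $T$ into $T_1=\sigma^2\#D(S)$. This crossing is between different strings.

The link $L(T,\sigma^2)$ is the mirror image of $D(T*\sigma^{-2})$. The latter is the closure of $S$ followed by $\sigma_2\sigma_1^2\sigma_2^{-1}$, which is $D(S)$ together with a meridian. Therefore $L(T,T_1)$ is a connected sum of a Hopf link, $D(S)$ and the mirror image of $D(S)$. Mirroring dualizes the complex, so it preserves $\Ord^\circ$. The claim follows from (F3), (F4) and Lemma \ref{lem_crossing}.
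\end{proof}

\begin{proposition}\label{prop_hook}
\leavevmode
\begin{enumerate}
\item Suppose that the two strands leaving the bottom of $S$ are oppositely oriented, that $\Ord(D(S))\le1$, and that
\[
\tau\bigl(D(S*\sigma^2)\bigr)\ge\tau\bigl(D(S*\sigma^{-2})\bigr).
\]
Then, for any orientation, $h(S)$ reduces to $O$ in the minus theory.
\item Let $E=h(\sigma^3)$, with both strings oriented downward or both upward. Then $E$ reduces to $O$ in the unoriented theory.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $T=h(S)$ and $K_\pm=D(S*\sigma^{\pm2})$. Count downward strands positively. Let $p$ be the signed number of the two strands leaving $S$, and let $\epsilon=\pm1$ be the sign of the third strand. We describe right-handed full twists
\[
O\#K_-\longrightarrow T\longrightarrow O\#K_+ .
\]

The full twist on three strands is $\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2$. Hence twisting all three strands below $S*\sigma^{-2}$ turns $O\#K_-$ into $T$. The linking number of this twist is $p+\epsilon$.

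For the second twist, regard the two strands leaving $S$ as a band. Then $\sigma_2\sigma_1^2\sigma_2$ is a positive clasp between the band and the third strand. Take the crossing circle of this clasp whose disk the band and the third strand pass in opposite directions when both are traversed downward. A right-handed twist along it undoes the clasp and adds one right-handed full twist to the band. The result is $O\#K_+$, and the linking number is $\pm(p-\epsilon)$.

Let $t_1$ and $t_2$ be the classes that Lemma \ref{lem_twist} assigns to these twists. Multiplication by $t_1$, together with (F3), gives
\[
d^\circ(O,T)\ge d^\circ(O,O\#K_-)+\deg t_1=d^\circ(K_-)+\deg t_1 .
\]
The class $t_2\in H^\circ(T,O\#K_+)$ is even and non-torsion, so
\[
d^\circ(T,O)+d^\circ(K_+)=d^\circ(T,O\#K_+)\ge\deg t_2 .
\]
Adding these, we obtain
\begin{equation}\label{eq_sum}
d^\circ(O,T)+d^\circ(T,O)\ge d^\circ(K_-)-d^\circ(K_+)+\deg t_1+\deg t_2 .
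\end{equation}

In (1), we have $p=0$. Both twists have $\lambda=1$, so both degrees vanish. The right side of \eqref{eq_sum} is $\tau(K_+)-\tau(K_-)\ge0$.

In (2), we have $p=2\epsilon$. The twists have $\lambda=3$ and $\lambda=1$, so $\deg t_1=-2$ and $\deg t_2=0$. Moreover, $K_-$ is the unknot and $K_+=T_{2,5}$, which has $\upsilon=-2$. The right side of \eqref{eq_sum} is $0+2-2+0=0$. Here $D(S)$ is the trefoil, so $\Ord'(D(S))\le1$ by (F4).

In both cases Lemma \ref{lem_end} gives $\Ord^\circ(L(T,T))\le2$, and Proposition \ref{prop_replace} applies.
\end{proof}

\section{A tangle with two slopes}
In this section, we place the tangle $E$ inside a second hook, and we prove Theorems \ref{thm_main} and \ref{thm_real}.

\subsection{The construction}
For a tangle $Y$ and an integer $j$, put
\[
S_j(Y)=\bigl((Y*Q(5/3))+Q(-1)\bigr)*\sigma^{j},\qquad L_j(Y)=D(S_j(Y)).
\]
Our tangle is
\[
T=h\bigl(S_{-2}(E)\bigr).
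\]
The tangles $S_j(\sigma^n)$ are rational, and $S_{-2}(O)=Q(-2)$.

We compute determinants with Conway's fraction rules \cite{Con70}. If $Y$ has the unreduced fraction $b/a$, so that $\det D(Y)=|a|$, then
\begin{equation}\label{eq_det}
\det L_{-2}(Y)=|15a-b|,\qquad \det L_{-4}(Y)=|25a-5b| .
\end{equation}
For $Y=\sigma^n$, we have $(a,b)=(n,1)$. For $Y=h(Q(p/q))$, formula \eqref{eq_hook} gives $(a,b)=(4p,2p-q)$. Here we use \eqref{eq_hook} as the definition of $h$ when $q$ is even.

\begin{lemma}\label{lem_thin}
The knot $L_{-2}(E)$ is quasi-alternating. In this knot, the two strings of $E$ are oriented in the same direction, and the two strands leaving the bottom of $S_{-2}(E)$ are oppositely oriented.
\end{lemma}
\begin{proof}
Put $M(r)=L_{-2}(h(Q(r)))$, so that $L_{-2}(E)=M(1/3)$. By \eqref{eq_det}, $\det M(p/q)=|58p+q|$. The two resolutions of a crossing of $Q(1/3)$ give $M(1/2)$ and $M(0)$. Those of a crossing of $Q(1/2)$ give $M(1)$ and $M(0)$. The determinants satisfy $61=60+1$ and $60=59+1$. Finally, $M(0)=L_{-2}(O)$ is the unknot, and $M(1)=L_{-2}(\sigma^4)$ is a two-bridge knot. Hence $M(1/3)$ is quasi-alternating.

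Since $E$ and $O$ join the same pairs of ends, we may check the orientations in the knot $L_{-2}(O)$. The link $L_{-2}(\sigma)$ has determinant $14$, so it has two components. Inserting one crossing between two strands of a knot disconnects it only when the strands are parallel. This proves the first claim about orientations. The second holds because a string of $S_{-2}(O)=Q(-2)$ joins the two bottom ends.
\end{proof}

\begin{lemma}\label{lem_tau}
We have $\tau(L_0(E))\ge2\ge\tau(L_{-4}(E))$.
\end{lemma}
\begin{proof}
Adding a horizontal twist does not change the closure $D$, so $L_0(E)=D(E*Q(5/3))$. One crossing change turns $Q(5/3)=Q(1)+(Q(2)*\sigma)$ into $Q(1)=\sigma$. The knot $D(E*\sigma)$ is the closure of the positive three-strand braid $\sigma_1^3\sigma_2\sigma_1^2\sigma_2^2$, so it has $\tau=3$. Hence $\tau(L_0(E))\ge2$.

Next, $L_{-4}(O)=D(Q(-2/5))$ is the figure-eight knot. The two-bridge knot $L_{-4}(\sigma^2)$ differs from it by one crossing change, so its signature is $0$ or $\pm2$. Its determinant is $45$ by \eqref{eq_det}. A knot whose determinant is $1$ modulo $4$ has signature divisible by $4$ \cite{Mur65}. Thus the signature is zero, and $\tau(L_{-4}(\sigma^2))=0$. One crossing change turns $E=h(\sigma^3)$ into $h(\sigma)=\sigma^4$, and a second turns $\sigma^4$ into $\sigma^2$. Hence $\tau(L_{-4}(E))\le2$.
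\end{proof}

\begin{proposition}\label{prop_gadget}
There is a tangle $G$, joining the same pairs of ends as $Q(1)$, with the following property. For any orientation, $G$ reduces to $Q(1)$ in the unoriented theory and to $Q(-5/3)$ in the minus theory.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_thin}, (F4) and Lemma \ref{lem_tau}, the tangle $S_{-2}(E)$ satisfies the hypotheses of Proposition \ref{prop_hook}(1). Hence $T$ reduces to $O=Q(\infty)$ in the minus theory.

Both strings of $E$ lie on the left string of $T$. By Lemma \ref{lem_thin}, they point in the same direction for every orientation of $T$. We can therefore apply Proposition \ref{prop_hook}(2) to the ball containing $E$. It shows that, in the unoriented theory, $T$ reduces to
\[
h\bigl(S_{-2}(O)\bigr)=h(Q(-2))=\sigma*Q(-5/2)*\sigma=Q(5/8).
\]

Let $\varphi$ be an orientation-preserving diffeomorphism of $B^3$ that preserves the set of four ends and acts on slopes by
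\[
\begin{pmatrix}5&-3\\-3&2\end{pmatrix}\in SL(2,\mathbb{Z}).
\]
It sends $Q(5/8)$ to $Q(1)$ and $Q(\infty)$ to $Q(-5/3)$. Then $G=\varphi(T)$ has the required properties.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_main} and \ref{thm_real}}

\begin{proof}[Proof of Theorem \ref{thm_real}]
Take a diagram of $J$, and choose a set of crossings such that changing them makes the diagram alternating. After a rotation of the plane, each chosen crossing is the tangle $Q(1)$. Replace each of them with $G$, and call the resulting knot $K$.

We apply Proposition \ref{prop_gadget} to the copies of $G$ one at a time. In the unoriented theory, this leads back to $J$. Each step splits off a summand killed by $U^2$, so
\[
\HFK'(K)\cong\HFK'(J)\oplus Z,\qquad U^2Z=0 .
\]

In the minus theory, it leads to the knot $A$ obtained from $J$ by replacing each chosen crossing with $Q(-5/3)$. The standard diagram of $Q(-5/3)$ is alternating and has the same checkerboard type as $Q(-1)$. Hence $A$ is an alternating knot, and $\Ord(A)\le1$ by (F4). Since $\HFK^-(K)$ is the direct sum of $\HFK^-(A)$ and a module killed by $U^2$, we have $\Ord(K)\le2$.
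\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Either torsion order of $K$ vanishes exactly when $\widehat{\HFK}(K)$ has rank one, that is, when $K$ is the unknot \cite{OS04}. By \cite[Appendix A]{Zhu26}, $\Ord(K)=1$ implies $\Ord'(K)=1$. Hence only the listed pairs can occur.

The unknot realizes $(0,0)$. For each $m\ge1$, there is a knot $J_m$ realizing $(m,1)$, again by \cite[Appendix A]{Zhu26}.

Let $n\ge2$. We have $\Ord'(T_{2n,2n+1})=n$ by \cite{Eft22}; this is also a case of Himeno's theorem that $\Ord'$ of a torus knot equals its pinch number \cite{Him25}. Applying Theorem \ref{thm_real} to $J=T_{2n,2n+1}$ gives a knot $K_n$ with $\Ord'(K_n)=n$ and $\Ord(K_n)\le2$. By (F3), the knot $K_n\#J_m$ realizes $(m,n)$ for every $m\ge2$. This completes the proof.
\end{proof}

\end{document}
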